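\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\begin{document}
\title{Fermion-loop corrections to single Higgs boson production at $e^{+}e^{-}$ colliders in the Littlest Higgs Model with T-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fermion-loop corrections to $e^{+}e^{-}\to ZH$ and to the fusion processes $e^{+}e^{-}\to\nu_e\bar\nu_eH$ and $e^{+}e^{-}\to e^{+}e^{-}H$ in the littlest Higgs model with T-parity. We obtain closed formulae at order $1/f^2$ in the gaugeless limit, with the dependence on $s/m_t^2$ kept exactly. At tree level the three relative corrections all equal $-v^2/2f^2$. The top-sector loops are ultraviolet finite when $f$ is defined by the $W_H$ mass term. The mirror-fermion loops are logarithmically divergent, but the differences between the channels are independent of the cutoff when written in terms of the $S$ parameter. These loops can reverse the sign of the $ZH$ correction. For $f=3$ TeV, degenerate mirror multiplets with $\kappa=0.5$ and a cutoff $4\pi f$, it changes from $-0.34\%$ to about $+0.7\%$ at $\sqrt s=500$ GeV, while the fusion corrections remain negative.
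\end{abstract}
\maketitle

\section{Introduction}

Since the discovery of the Higgs boson \cite{discovery}, its couplings have become a leading test of the Standard Model (SM). An $e^+e^-$ collider produces it through Higgs-strahlung, $WW$ fusion and $ZZ$ fusion. Future Higgs factories aim to measure the main rates to better than one percent, so new-physics predictions are needed beyond the lowest order.

In the littlest Higgs model with T-parity (LHT) \cite{LHT}, the Higgs boson is a pseudo-Goldstone boson with decay constant $f$. Its production at $e^+e^-$ colliders has been studied at tree level. Ref.~\cite{Yue} found equal negative corrections to the $ZH$ and $\nu_e\bar\nu_eH$ rates. Ref.~\cite{Yang} treated all three channels and reported $-7.5\%$ for $ZH$ and $-6.5\%$ for the other two at $\sqrt s=500$ GeV and $f=694$ GeV. The reach of Higgs coupling measurements was analysed in Ref.~\cite{YangMi}, and a recast of 13 TeV searches has since excluded $f<950$ GeV \cite{Dercks}.

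Related loop effects are known. The oblique parameters of the LHT model were calculated in Ref.~\cite{Hubisz}. One-loop Higgs-strahlung has been studied in the SM effective field theory \cite{Asteriadis} and with vector-like fermions \cite{Marzo}. Top-partner loops in Higgs couplings have been studied for a singlet partner \cite{Dawson} and in another little Higgs model \cite{Maayergi}. In the minimal composite Higgs model, Ref.~\cite{GMP} showed that non-linear fermion couplings give a divergent $S$ parameter, a mechanism that we will meet again below. To our knowledge, the fermion-loop corrections to the three production channels have not been calculated in the LHT model, although it contains twelve heavy mirror multiplets. In this work, we derive these corrections, including their finite parts, and determine which of them are independent of the cutoff.

In Sec.~II we collect the ingredients of the model. Sec.~III contains the calculation, the main result, Eqs.~(\ref{mainW})--(\ref{mainZH}), and its numerical values. Sec.~IV is a summary.

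\section{A brief review of the LHT model}

We follow the conventions of Ref.~\cite{Hubisz}. The breaking $SU(5)\to SO(5)$ is described by $\Sigma=U^2\Sigma_0$ with $U=e^{i\Pi/f_0}$, where $f_0$ is the Lagrangian parameter. For the neutral Higgs field $h$, including its vacuum value, we define
\begin{equation}
a=\frac{h}{\sqrt2f_0},\qquad \zeta=\sin^2a,\qquad
\cW=\frac{gW^+}{\sqrt2},\qquad \cZ=\frac{gZ}{2c_W}.
\end{equation}
In unitary gauge the T-even part of the $\Sigma$ kinetic term is
\begin{equation}
\mathcal L=f_0^2\left[(\partial a)^2+\zeta\,(|\cW|^2+\cZ^2)\right].
\label{tree}
\end{equation}
The physical inputs are $v=(\sqrt2G_F)^{-1/2}$ and the scale $f$. We define $f$ by the zero-momentum mass term $g^2f^2W_H^+W_H^-$ of the heavy gauge boson at $a=0$, and write
\begin{equation}
\xi=\frac{v^2}{2f^2}.
\end{equation}
At tree level $f=f_0$ and $\xi=\zeta$.

The top quark $t$ and its T-even partner $T$ have the mass matrix
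\begin{equation}
M=f_0\begin{pmatrix}\sqrt2\lambda_1\sin a\cos a&0\\ \lambda_1\cos^2a&\lambda_2\end{pmatrix},
\qquad x=1-y=\frac{\lambda_1^2}{\lambda_1^2+\lambda_2^2}.
\label{Mtop}
\end{equation}
Only its first row carries weak isospin. It is diagonalized by rotations through angles $\theta_L$ and $\theta_R$, and we write $s_L=\sin\theta_L$, $c_L=\cos\theta_L$. The T-odd top partner does not couple to $h$.

Each of the twelve SM doublets, counting colour, is accompanied by a right-handed $SO(5)$ quintuplet. It contains a partner doublet (components 1,2), a singlet (3) and the mirror doublet (4,5). The mirror Yukawa coupling $\kappa$ gives the mass $m=\sqrt2\kappa f_0$. The partner doublet and the singlet obtain Dirac masses with left-handed fields that have only SM gauge couplings. We set these masses equal to $m$, but allow $m$ to differ between multiplets. Components 1 and 4 are then unmixed, and after a rephasing the components $(2,3,5)$ have
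\begin{equation}
M=m\begin{pmatrix}1&0&0\\0&1&0\\-w&\sin a/\sqrt2&u\end{pmatrix},
\qquad u=\cos^2\frac a2,\quad w=\sin^2\frac a2 .
\label{Mmir}
\end{equation}
The quintuplet has the standard non-linear kinetic term \cite{LHT,Aguila}. Its connection is $\cA=\frac12(U^\dagger AU+UAU^\dagger)$, where $A$ is the SM gauge field, so that
\begin{equation}
\cA_{55}=-\cA_{22}=\cZ\cos a,\qquad
\cA_{12}=-\cA_{54}=u\cW,\qquad
\cA_{24}=-\cA_{15}=w\cW .
\label{conn}
\end{equation}
The left-handed fields couple as in Eq.~(\ref{conn}) with $a=0$. All fermions also have a vector coupling $Qg'B$, where $Q$ is the electric charge.

This mirror sector respects the SM gauge symmetry but not the heavy one \cite{Illana}. We therefore regard it as an effective Lagrangian in the unitary gauge of the heavy bosons. Other constructions of the mirror sector would change the mirror terms below.

\section{Calculation and Numerical results}

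We define the relative correction $\delta=\sigma_{\rm LHT}/\sigma_{\rm SM}-1$. Both cross sections are evaluated at the same order and with the same $G_F$, $m_W$, $m_Z$, $m_H$ and $m_t$.

At tree level, T-parity forbids the exchange of the new bosons. For a massless electron each diagram contains exactly one $HVV$ vertex, which Eq.~(\ref{tree}) rescales by $\cos a$. Hence
\begin{equation}
\delta_{ZH}=\delta_{\nu\bar\nu H}=\delta_{eeH}=-\xi
\label{treeresult}
\end{equation}
at every phase-space point and to all orders in $v/f$. This extends the equality noted in Ref.~\cite{Yue}. For $f=694$ GeV it gives $-6.29\%$, so the spread between channels reported in Ref.~\cite{Yang} cannot be a tree-level effect of the model.

At one loop we keep all closed fermion loops at order $1/f^2$ in the gaugeless limit. That is, inside the loop corrections we neglect $m_W^2$, $m_Z^2$ and $m_H^2$ relative to $m_t^2$ and $s$. The ratio $s/m_t^2$ is arbitrary, while $s$ lies well below the squared masses of the new fermions. In this limit the fusion processes probe the $HVV$ vertex at zero momentum, and Higgs-strahlung probes one further form factor. We use $\overline{\rm MS}$ subtraction and write $\ell_i=\ln(\mu^2/m_i^2)$.

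\medskip\noindent{\it Zero-momentum vertices.}
We use the low-energy theorem \cite{Kniehl} and evaluate self-energies with $a$-dependent masses. In the mass basis let $A^{L,R}_{ij}$ be the chiral vector couplings. They include the terms $\pm i\partial\theta$ produced by $a$-dependent rotations. The scalar and vector two-point functions of $N$ copies of the fermions give
\begin{align}
\delta\mathcal L=\frac{N}{16\pi^2}\Big\{&\sum_i(\partial m_i)^2\big(\ell_i-\tfrac23\big)\nonumber\\
&+\sum_{ij}\int_0^1\! d\alpha\,\Big[\big(|A^L_{ij}|^2+|A^R_{ij}|^2\big)\Delta_{ij}
-2m_im_j{\rm Re}\,(A^L_{ij}A^R_{ji})\Big]\ln\frac{\mu^2}{\Delta_{ij}}\Big\},
\label{master}
\end{align}
where $\Delta_{ij}=\alpha m_i^2+(1-\alpha)m_j^2$. The coefficient of $\ln\mu^2$ in the braces is ${\rm Tr}|D_\mu M|^2$, with $D_\mu M=\partial_\mu M-iA^L_\mu M+iMA^R_\mu$. We write the corrected Lagrangian as
\begin{equation}
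\mathcal L=f_0^2\left[(1+K)(\partial a)^2+\zeta(1+G_W)|\cW|^2+\zeta(1+G_Z)\cZ^2\right].
\end{equation}
Muon decay fixes $v^2=2f_0^2\zeta(1+G_W)$, and the $\rho$ parameter is $1+\hat\rho$ with $\hat\rho=G_W-G_Z$. Let $r_V$ be the $HVV$ coupling in units of $2m_V^2/v$. Differentiating the mass terms with respect to the canonically normalized Higgs field gives
\begin{equation}
r_W^2=(1-\zeta)(1+E),\qquad E=G_W+2\zeta\frac{dG_W}{d\zeta}-K,\qquad
\frac{r_Z^2}{r_W^2}=1-2\zeta\frac{d\hat\rho}{d\zeta}.
\label{rV}
\end{equation}

\medskip\noindent{\it The top sector.}
We measure masses in units of $f_0(\lambda_1^2+\lambda_2^2)^{1/2}$ and denote $d/da$ by a prime. Eq.~(\ref{Mtop}) gives, to the order needed,
\begin{gather}
m_t^2=2xy\zeta[1+(2xy-1)\zeta],\qquad m_T^2=1-2xy\zeta,\qquad s_L^2=2x^2\zeta,\nonumber\\
\theta_L'=\sqrt2\,x,\qquad \theta_R'=2\sqrt{xy}\,(2x-1)a,\qquad {\rm Tr}\,M'M'^T=2x(1-2\zeta).
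\label{spectrum}
\end{gather}
We define
\begin{equation}
L=\ln\frac{m_T^2}{m_t^2},\qquad n_t=\frac{3(\lambda_1^2+\lambda_2^2)}{16\pi^2},\qquad
\rho_t=\frac{3m_t^2}{16\pi^2v^2}=n_txy[1+(2xy-1)\zeta].
\end{equation}
To obtain $K$ from Eq.~(\ref{master}) we use the identity
\[
{\rm Tr}\,M'M'^T=m_t'^2+m_T'^2+(\theta_L'^2+\theta_R'^2)(m_t^2+m_T^2)-4m_tm_T\theta_L'\theta_R' .
\]
Through order $\zeta$ we find
\begin{align}
K/n_t&={\rm Tr}\,M'M'^T\,(\ell_T+\tfrac12)+m_t'^2(L-\tfrac76)-\tfrac76m_T'^2-2m_tm_T\theta_L'\theta_R'\nonumber\\
&=2x(1-2\zeta)(\ell_T+\tfrac12)+2xy(1-4\zeta+6xy\zeta)(L-\tfrac76)
-\big[\tfrac{14}3x^2y^2+8x^2y(2x-1)\big]\zeta,\\
G_W/n_t&=\big[c_L^2m_t^2(\ell_t+\tfrac12)+s_L^2m_T^2(\ell_T+\tfrac12)\big]/\zeta\nonumber\\
&=2x(1-\zeta)(\ell_T+\tfrac12)+2xy\big[1+(2xy-2x^2-1)\zeta\big]L,\\
\hat\rho&=\frac{n_t}{2\zeta}\Big[c_L^4m_t^2+s_L^4m_T^2+\frac{2s_L^2c_L^2m_t^2m_T^2L}{m_T^2-m_t^2}\Big]
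=\rho_t\Big[1+2x^2\zeta\Big(2L-2+\frac xy\Big)\Big].
\label{rhotop}
\end{align}
The logarithms depend on $\zeta$ through $\zeta\,d\ell_T/d\zeta=2xy\zeta$ and $\zeta\,dL/d\zeta=-1+(1-4xy)\zeta$. Substitution into Eq.~(\ref{rV}) yields
\begin{equation}
E=-\tfrac53\rho_t+\zeta\,(\rho_tC_t-G_W),\qquad
C_t=4(1-3x^2)L-3-2x+26x^2 .
\label{Ct}
\end{equation}

The first term is the SM correction \cite{Kniehl} and drops out of $\delta$. The term $-\zeta G_W$ is divergent. However, $\lambda_1$ and $\lambda_2$ give mass only to $SU(2)$ singlets at $a=0$, so they do not correct the $W_H$ mass term. Therefore $\zeta=\xi(1-G_W)$, and $1-\zeta-\zeta G_W=1-\xi$. The divergence cancels, and the top sector changes $r_W^2$ by the finite amount $\xi\rho_tC_t$.

The logarithm in $C_t$ can be checked independently. Below $m_T$, the renormalization group equations of Ref.~\cite{JMT} give $16\pi^2\,dr_W^2/d\ln\mu=12y_t^2(r_W^2-1)+18y_t^2s_L^2$, where $y_t=\sqrt2m_t/v$. Running from $m_T$ to $m_t$ reproduces $4(1-3x^2)L\rho_t\xi$.

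\medskip\noindent{\it The mirror sector.}
We set $m=1$, $\ell=\ln(\mu^2/m^2)$ and $\beta=\sin\vartheta=\sqrt{1-u^2}$, so that $\beta^2=\zeta/2+\zeta^2/16+\dots$. Let $e_i$ be the unit vectors of the quintuplet and $e_\parallel=(-we_2+e_3\sin a/\sqrt2)/\beta$. The matrix (\ref{Mmir}) has one state of unit mass, labelled 0, which is orthogonal to $e_\parallel$ and $e_5$. The other two have masses and left and right eigenvectors
\begin{equation}
m_\pm^2=1\pm\beta,\qquad L_\pm=\frac{e_\parallel\pm e_5}{\sqrt2},\qquad
R_\pm=\frac{m_\pm e_\parallel\pm m_\mp e_5}{\sqrt2}.
\end{equation}
The coefficient of $\ell$ follows from Eqs.~(\ref{Mmir}) and (\ref{conn}):
\begin{equation}
{\rm Tr}|D_\mu M|^2=\tfrac12(\partial a)^2+\big[\tfrac12\zeta(1+\zeta)+(1-\cos a)^2\big](|\cW|^2+\cZ^2).
\end{equation}
For the finite parts, consider an ordered pair $(i,j)$ with $A^L_{ij}=p$ and $A^R_{ij}=q$ up to a common phase. Put $m_{i,j}^2=\bar m^2(1\pm\epsilon)$ and $\bar\ell=\ln(\mu^2/\bar m^2)$. Up to relative order $\epsilon^4$, the integral in Eq.~(\ref{master}) is
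\begin{equation}
\tfrac14(p+q)^2(m_i-m_j)^2\big(\bar\ell-\tfrac23+\tfrac15\epsilon^2\big)+\tfrac14(p-q)^2(m_i+m_j)^2\,\bar\ell .
\end{equation}
Tab.~\ref{pairs} lists all pairs that contribute.

\begin{table}[ht]
\caption{Couplings of the mirror mass eigenstates and their finite contributions to the braces in Eq.~(\ref{master}). The last column is summed over signs and orderings, and multiplies the squared field.\label{pairs}}
\begin{tabular}{|c|c|c|c|c|}
\hline
field&pair&$p$&$q$&finite part\\ \hline
$\cW$&$(4,\pm)$&$1/\sqrt2$&$(1\mp\beta/2-5\beta^2/8)/\sqrt2$&$-\beta^2/3-7\beta^4/20$\\
&$(1,\pm)$&$\beta/\sqrt8$&$\beta/\sqrt8$&$-\beta^4/12$\\ \hline
$\cZ$&$(\pm,\pm)$&$(1-\beta^2/4)/2$&$(1\mp\beta-5\beta^2/4)/2$&$-5\beta^4/4$\\
&$(+,-)$&$(1+\beta^2/4)/2$&$(1-5\beta^2/4)/2$&$-\beta^2/3+7\beta^4/20$\\
&$(0,\pm)$&$\beta/\sqrt8$&$\beta/\sqrt8$&$-\beta^4/12$\\ \hline
$\partial\vartheta$&$(\pm,\pm)$&\multicolumn{2}{c|}{$dm_\pm/d\vartheta=\pm m_\mp/2$}&$-1/3+3\beta^2/4$\\ \cline{3-4}
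&$(+,-)$&$0$&$1/2$&$-\beta^2/12$\\
&$(0,\pm)$&$1/\sqrt8$&$1/\sqrt8$&$-\beta^2/12$\\ \hline
\end{tabular}
\end{table}

We add the entries and use $\vartheta'^2=\frac12(1-\beta^2/4)$. With $n=\kappa^2/8\pi^2$, one multiplet gives
\begin{align}
K&=n\big[\tfrac12\ell-\tfrac16+\tfrac16\zeta\big],\nonumber\\
G_W&=n\big[\tfrac12\ell-\tfrac16+\big(\tfrac34\ell-\tfrac{31}{240}\big)\zeta\big],\label{mirrorKG}\\
G_Z&=n\big[\tfrac12\ell-\tfrac16+\big(\tfrac34\ell-\tfrac4{15}\big)\zeta\big].\nonumber
\end{align}
Hence $E=n\zeta(\frac94\ell-\frac{133}{240})$ and $\hat\rho=\frac{11}{80}n\zeta$.

The $W_H$ boson connects the left-handed mirror doublet to the massless SM doublet with strength $g$. Eq.~(\ref{master}) then gives $f^2=f_0^2[1+n(\ell+\frac12)]$, so that $\zeta=\xi[1+n(\frac12\ell+\frac23)]$. Summing over the multiplets, $r_W^2$ changes by $\xi C_m$, where
\begin{equation}
C_m=\sum_{j=1}^{12}\frac{\kappa_j^2}{8\pi^2}\Big(\frac74\ell_j-\frac{293}{240}\Big).
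\label{Cm}
\end{equation}
This divergence does not cancel. As in Ref.~\cite{Hubisz}, we omit operators generated at the cutoff, which amounts to setting $\mu=\Lambda$.

\medskip\noindent{\it Oblique parameters.}
From Eqs.~(\ref{rhotop}) and (\ref{mirrorKG}), the non-SM part of $\hat\rho$ is
\begin{equation}
\Delta\rho=\xi\Big[2x^2\rho_t\Big(2L-2+\frac xy\Big)+\frac{11}{80}\sum_j\frac{\kappa_j^2}{8\pi^2}\Big],
\label{drho}
\end{equation}
and $\zeta\,d\hat\rho/d\zeta=\Delta\rho-b\rho_t\xi$ with $b=1-2x+6x^2$.

For the $S$ parameter \cite{PT}, let $p_{ij}$ and $q_{ij}$ be the left- and right-handed couplings to $\cZ$ of states of charge $Q$. The momentum derivative of the self-energies gives $S=(N/2\pi)(QX_Q-X/2)$, where
\begin{align}
X&=\sum_{ij}\int_0^1\!d\alpha\,\alpha(1-\alpha)\Big[(p_{ij}^2+q_{ij}^2)\Big(4\ln\frac{\mu^2}{\Delta_{ij}}-2\Big)+\frac{4p_{ij}q_{ij}m_im_j}{\Delta_{ij}}\Big],\nonumber\\
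X_Q&=\frac23\sum_i(p_{ii}+q_{ii})\,\ell_i .
\end{align}
Relative to the SM, the top sector shifts $X$ by $-s_L^2(\frac43L-\frac{10}9)$ and $X_Q$ by $-\frac23s_L^2L$. Relative to $a=0$, a mirror multiplet shifts $X$ by $\zeta(\frac25-\frac43\ell)$ and $X_Q$ by $\frac23\zeta$. The charges of the mixed components add up to $\sum_jQ_j=6$, so
\begin{equation}
S=\frac{\xi}{\pi}\Big[\frac{2x^2}3\Big(L-\frac52\Big)+\sum_j\Big(\frac{\ell_j}3+\frac1{15}\Big)\Big].
\label{S}
\end{equation}
The top terms in Eqs.~(\ref{drho}) and (\ref{S}) agree with Ref.~\cite{Hubisz}. The mirror terms refer to complete multiplets and differ from the doublet contribution used there. The logarithm in $S$ is the LHT counterpart of the one found in Ref.~\cite{GMP}.

\medskip\noindent{\it Energy dependence.}
In the gaugeless limit the final $Z$ is longitudinal and may be replaced by its Goldstone boson $G$ \cite{ET}. The momentum dependence of the gauge self-energies is of order $g^2$ and drops out. We thus need the $HG$ form factors of the isospin and electromagnetic currents at $p_H^2=p_G^2=0$. Terms proportional to $(p_H+p_G)^\mu$ vanish against the electron current.

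Consider the coupling $-(y_HH+iy_GG)\bar\psi_L\chi_R/\sqrt2+{\rm h.c.}$, with masses $m_1$ for $\psi$ and $m_2$ for $\chi$. Let the current have charges $g_{L,R}$ on the $\psi$ line. With $p=-p_G$ and $p'=p_H$, the parity-even trace of the triangle is
\[
2g_L\big[(l+p')^\mu\, l\!\cdot\!(l+p)+(l+p)^\mu\, l\!\cdot\!(l+p')-l^\mu(l+p)\!\cdot\!(l+p')\big]+2g_Rm_1^2l^\mu .
\]
We introduce Feynman parameters with $\alpha_1+\alpha_2+\alpha_3=1$. Up to an $s$-independent constant, the vertex is
\begin{equation}
V(s)=\frac{Ny_Hy_G}{16\pi^2}\!\int\! d\alpha_1d\alpha_2\Big\{g_L\Big[(1+3\alpha_3)\ln\frac{\mu^2}{D}+\frac{(1+\alpha_3)\alpha_1\alpha_2s}{D}\Big]+g_R\frac{(1-\alpha_3)m_1^2}{D}\Big\},
\label{triangle}
\end{equation}
where $D=(1-\alpha_3)m_1^2+\alpha_3m_2^2-\alpha_1\alpha_2s-i0$. The tree-level isospin vertex is $\frac12\cos a$ in this normalization. A current on the $\chi$ line gives the same expression with the opposite sign, $L\leftrightarrow R$ and $1\leftrightarrow2$. Only $V(s)-V(0)$ is needed, since the value at $s=0$ is already contained in $r_Z$.

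In the top sector the only unsuppressed Yukawa vertices are $\bar t_Lt_R$ and $\bar t_LT_R$. They have $y_Hy_G=2r_tc_L^2m_t^2/v^2$ and $2s_L^2m_T^2/v^2$, respectively, where $r_t=\cos a\,[1+(2xy-1)\xi]$ follows from Eq.~(\ref{spectrum}). With $\tau=s/m_t^2$, three triangles contribute to $V(s)-V(0)$:
\begin{align}
\text{three $t$ lines:}&\quad 2\rho_tr_tc_L^2(g_L-g_R)I,\nonumber\\
\text{current on $t$, spectator $T$:}&\quad 2\rho_ts_L^2\,[g_LJ-(g_L-g_R)B],\label{three}\\
\text{current on $T$, spectator $t$:}&\quad -\tfrac49\rho_ts_L^2Q\tau .\nonumber
\end{align}
Here $(g_L,g_R)=(c_L^2/2,0)$ for the isospin current and $(Q,Q)$, with $Q=2/3$, for the electromagnetic current. The last line applies only to the latter. The functions are
\begin{gather}
B=2-2\theta\cot\theta,\qquad I=B+1-\frac{4\theta^2}{\tau},\qquad
J=\tau\Big(\frac L3-\frac7{18}\Big)+\frac{\tau+2}3B,\nonumber\\
\theta=\arcsin\frac{\sqrt{\tau+i0}}{2}.
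\end{gather}

The first line of Eq.~(\ref{three}) follows by expanding Eq.~(\ref{triangle}) in $\tau$, which gives $I=\sum_{k\ge1}2(k!)^2\tau^k/[k(2k+2)!]$. For the second line we use
\[
\int_0^1\!\frac{\phi(\alpha_3)\,d\alpha_3}{\alpha_3m_T^2+d}=\frac1{m_T^2}\Big[\phi(0)\ln\frac{m_T^2}{d}+\int_0^1\!\frac{\phi(\alpha_3)-\phi(0)}{\alpha_3}d\alpha_3\Big]+\mathcal O(m_T^{-4}),
\]
with $d=m_t^2-\alpha(1-\alpha)s$. The third line is the term of Eq.~(\ref{triangle}) linear in $s$.

No other diagram contributes at this order. A mass insertion on the spectator line gives a term proportional to $(p_H+p_G)^\mu$, and so does an $HG$ Yukawa seagull. Triangles with a $tT$ current already carry two powers of $v/f$ and have no light two-particle cut in $s$, so their $s$ dependence starts at order $1/f^4$.

A mirror multiplet contributes in two ways. The entry $M_{53}$ is a Yukawa coupling with $y_Hy_G=\kappa^2$, for which Eq.~(\ref{triangle}) gives $(\kappa^2/16\pi^2)(3s/20m^2)$ times the difference of the charges of the two lines. In addition, the factor $\cos a$ in Eq.~(\ref{conn}) enters the vacuum polarization of the right-handed components 2 and 5. This generates
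\begin{equation}
\delta\mathcal L=-\frac{\ell}{48\pi^2}\big[\partial_\mu(\cZ_\nu\cos a)-\partial_\nu(\cZ_\mu\cos a)\big]^2 ,
\label{fourder}
\end{equation}
which multiplies the isospin vertex by $1+\ell s/(48\pi^2f^2)$. Neither contribution affects the electromagnetic current.

We divide by the tree-level vertex and subtract the SM top loop. The isospin and electromagnetic form factors are then
\begin{align}
F_3&=2\rho_t\xi\big[2x^2(J-B)-bI\big]+\frac{s}{16\pi^2f^2}\sum_j\Big(\frac{\ell_j}3+\frac3{40}\Big),\nonumber\\
F_Q&=\frac{16}3\rho_t\xi x^2\Big(J-\frac{2\tau}9\Big).
\label{FF}
\end{align}

\medskip\noindent{\it Cross sections.}
With our inputs, $\Delta\rho$ multiplies $g^2/c_W^2$ by $1+\Delta\rho$. It also shifts each chiral electron coupling, $g_e=s_W^2-\frac12$ or $s_W^2$, by $c_W^2\Delta\rho$. The $WW$-fusion amplitude depends only on $r_W$. Adding $Z$ and photon exchange for Higgs-strahlung, we obtain for each electron chirality
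\begin{equation}
\delta_{ZH}=\delta_{WW}-2\zeta\frac{d\hat\rho}{d\zeta}+\Big(1+\frac{2c_W^2}{g_e}\Big)\Delta\rho
+2\,{\rm Re}\Big[F_3-s_W^2\Big(1+\frac{c_W^2}{g_e}\Big)F_Q\Big].
\label{helicity}
\end{equation}
The $ZZ$-fusion amplitude is proportional to $r_Z\,g_eg_e'\,g^2/c_W^2$. For unpolarized beams each chirality has the weight $g_e^2$, so $1/g_e$ is replaced by $\eta=\sum g_e/\sum g_e^2$. Finally, we use Eq.~(\ref{S}) to eliminate $\sum_j\ell_j$ from $F_3$. This gives our main result:
\begin{align}
\delta_{WW}&=-\xi\,(1-\rho_tC_t-C_m),\label{mainW}\\
\delta_{ZZ}&=\delta_{WW}+4\eta c_W^2\Delta\rho+2b\rho_t\xi,\label{mainZZ}\\
\delta_{ZH}&=\delta_{WW}+\frac{s}{4\pi v^2}S-(1-2\eta c_W^2)\Delta\rho+\rho_t\xi R,\label{mainZH}
\end{align}
where
\begin{align}
R={\rm Re}\Big[&2b(1-2I)+8x^2(J-B)-\frac{32}3x^2s_W^2(1+\eta c_W^2)\Big(J-\frac{2\tau}9\Big)\Big]\nonumber\\
&-\frac89x^2\tau\Big(L-\frac52\Big)+\frac{2\tau}{15}.
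\label{R}
\end{align}
The labels $WW$ and $ZZ$ denote the fusion contributions to $\nu_e\bar\nu_eH$ and $e^+e^-H$. The last term of $R$ is the finite remainder of the twelve mirror multiplets.

The cutoff enters only through $C_m$ and $S$. The former is common to all channels, and the latter is measurable at the $Z$ pole. In terms of $S$ and $\Delta\rho$, the differences between the three channels therefore depend neither on $\Lambda$ nor on the mirror masses.

\medskip\noindent{\it Numerical values.}
We evaluate these formulae with
\begin{equation}
v=246.22~{\rm GeV},\quad m_t=172.6~{\rm GeV},\quad m_W=80.37~{\rm GeV},\quad m_Z=91.1876~{\rm GeV},
\end{equation}
which give $s_W^2=1-m_W^2/m_Z^2=0.2232$, $\eta=-0.424$ and $\rho_t=0.00934$. We choose $x=1/2$, so that $L=\ln(2/\xi)$ and $C_t=L+5/2$. The real parts of $(B,I)$ are $(0.410,0.188)$ at $\sqrt s=240$ GeV and $(0.676,0.899)$ at $500$ GeV. Eq.~(\ref{mainZH}) becomes
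\begin{align}
\delta_{ZH}-\delta_{WW}&=0.076\,S-1.66\,\Delta\rho+\rho_t\xi\,(0.60L+2.21)&&(240~{\rm GeV}),\nonumber\\
\delta_{ZH}-\delta_{WW}&=0.328\,S-1.66\,\Delta\rho+\rho_t\xi\,(2.61L+1.30)&&(500~{\rm GeV}).
\end{align}

\begin{table}[ht]
\caption{Relative corrections in percent for $x=1/2$. The last row uses $\kappa_j=0.5$ and $\Lambda=4\pi f$. The first row is for comparison with Ref.~\cite{Yang}; that value of $f$ is now excluded.\label{numbers}}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
loops&$f$ [GeV]&tree level&$\delta_{WW}$&$\delta_{ZZ}$&$\delta_{ZH}$(240 GeV)&$\delta_{ZH}$(500 GeV)\\ \hline
top&694&$-6.29$&$-5.94$&$-6.00$&$-5.97$&$-5.58$\\
top&1000&$-3.03$&$-2.84$&$-2.89$&$-2.87$&$-2.61$\\
top&3000&$-0.337$&$-0.309$&$-0.324$&$-0.316$&$-0.264$\\ \hline
top and mirror&3000&$-0.337$&$-0.20$&$-0.21$&$-0.01$&$+0.69$\\ \hline
\end{tabular}
\end{table}

In Tab.~\ref{numbers} we show the resulting corrections. The top sector reduces the tree-level deficit by $4$--$8\%$ of its size for fusion and for $ZH$ at 240 GeV. For $ZH$ at 500 GeV the reduction is $11$--$22\%$.

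The mirror sector has a larger effect. In the last row, which is an illustration and not a fit, $m=2.1$ TeV, $C_m=0.34$, $S=0.026$ and $\Delta\rho=2.0\times10^{-4}$. The $ZH$ deficit nearly vanishes at 240 GeV and becomes an excess at 500 GeV. If the cutoff is left free at this point, we find
\begin{equation}
\delta_{ZH}(500~{\rm GeV})=\xi\Big(-0.74+0.48\ln\frac{\Lambda^2}{m^2}\Big),
\end{equation}
which is positive for $\Lambda\gtrsim2.2\,m$. The sign reversal thus does not require a very large logarithm. It comes mainly from Eq.~(\ref{fourder}), which is enhanced by $s/v^2$ and by the number of multiplets.

These results are not a full electroweak one-loop calculation. We have omitted boson loops, loops on the lepton lines, QCD corrections and independent operators generated at the cutoff. We have also omitted terms of order $C_m^2$, so Eq.~(\ref{mainW}) ceases to be reliable near $\kappa_j=1$, where $C_m\simeq1$.

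The gaugeless limit is most accurate for $ZH$ at high energy. Beyond this limit, Eq.~(\ref{fourder}) and its charged counterpart multiply the $HVV$ vertex by $1+S_{\log}(q_1^2+q_2^2)/(8\pi v^2)$. Here $S_{\log}$ is the mirror logarithm in Eq.~(\ref{S}) and $q_{1,2}$ are the gauge boson momenta. For $ZH$ this changes the $S$ term by the fraction $m_Z^2/s$, which is $14\%$ at 240 GeV and $3\%$ at 500 GeV. For fusion $q_i^2<0$, so this term lowers the rate and widens the gap between the channels.

\section{Summary}

In this paper, we calculated the closed fermion loops in Higgs-strahlung, $WW$ fusion and $ZZ$ fusion in the LHT model, at order $1/f^2$ in the gaugeless limit. At tree level the three relative corrections are exactly $-v^2/2f^2$. The top-sector correction is finite when $f$ is defined by the $W_H$ mass term, and it reduces the deficit by up to $22\%$ of its size in our examples. The mirror multiplets give a cutoff-dependent shift common to all channels, together with a term in the $ZH$ rate that grows with energy. The differences between the channels are independent of the cutoff once $S$ is used as an input. For the mirror sector considered here, the $ZH$ correction at 500 GeV can be positive and twice the size of the tree-level one. The tree-level conclusion that all three corrections are negative and nearly equal therefore does not survive in general at one loop.

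\end{document}
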